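\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\SH}{{\rm SH}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dd}{{\rm d}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oB}{\mathcal{B}}
\newcommand{\oF}{\mathcal{F}}
\newcommand{\oI}{\mathcal{I}}
\newcommand{\oJ}{\mathcal{J}}
\newcommand{\oL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\norm}[1]{\lVert#1\rVert}

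\title[Balls of holomorphic sections without bosonization]{Balls of holomorphic sections on compact Riemann surfaces: a proof without bosonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hao Wu showed that, on a compact Riemann surface, the normalized logarithmic volumes of unit balls in $H^0(X,L^n)$ approach the equilibrium energy at the rate $O(n^{-1}\log n)$ for H\"older weights. We give a short proof of this theorem from Riemann's inequality and classical potential theory. It also gives Wu's rate for Fekete measures, with Lipschitz instead of $\Cc^2$ test functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact Riemann surface of genus $g$, and $(L,h)$ is a Hermitian holomorphic line bundle on $X$ of degree $d\geq1$ with strictly positive curvature. The form $\omega:=c_1(L,h)/d$ has total mass one. We put $N_n:=\dim H^0(X,L^n)$ and consider the integers $n>1$ for which $N_n\geq 1$.

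A \emph{weighted subset} $(K,\phi,\mu)$ consists of a compact set $K\subset X$, a continuous function $\phi$ on $X$ and a probability measure $\mu$ on $K$. For $s\in H^0(X,L^n)$, write $|s|_{n\phi}:=|s|_he^{-n\phi}$ and
$$\norm{s}_{L^\infty(K,n\phi)}:=\sup_K|s|_{n\phi},\qquad \norm{s}^2_{L^2(\mu,n\phi)}:=\int_K|s|^2_{n\phi}\,\dd\mu.$$
If $\oB^\infty_n(K,\phi)$ and $\oB_n^2(\mu,\phi)$ are the corresponding unit balls, we set
$$\oL_n(K,\phi):=\frac{\log\vol\oB^\infty_n(K,\phi)}{nN_n},\qquad \oL_n(\mu,\phi):=\frac{\log\vol\oB^2_n(\mu,\phi)}{nN_n}.$$
The choice of the Lebesgue measure $\vol$ has no effect on differences of these numbers.

Let $G$ be the Green function of $(X,\omega)$, recalled in Section \ref{sec-green}. The \emph{energy} of a probability measure $\sigma$ is
\begin{equation}\label{defn-I}
\oI_\phi(\sigma):=-d\iint G\,\dd\sigma\,\dd\sigma+2\int\phi\,\dd\sigma .
\end{equation}
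We write $V(K,\phi)$ for its minimum over the set $\cM(K)$ of probability measures on $K$, and $\nu_{K,\phi}$ for the minimizer, the \emph{equilibrium measure}. We call $(K,\phi)$ \emph{regular} if $K$ is the closure of a non-empty open set with $\Cc^2$ boundary (possibly $K=X$) and $\phi$ is $\gamma$-H\"older, where $0<\gamma\leq1$ is fixed.

\medskip

By a theorem of Berman-Boucksom \cite{BB}, differences of $\oL_n$ converge to differences of $V$. Dinh-Ma-Nguy\^en \cite{DMN} made the convergence quantitative in every dimension. For Riemann surfaces, Wu \cite{Wu} reached the rate $n^{-1}\log n$ in the three theorems below. Our purpose is to prove them in a simpler way.

\begin{theorem}\label{thm1}
Let $(K_1,\phi_1)$ and $(K_2,\phi_2)$ be regular. Then for all $n>1$,
$$\big|\oL_n(K_1,\phi_1)-\oL_n(K_2,\phi_2)-V(K_1,\phi_1)+V(K_2,\phi_2)\big|\leq C\,\frac{\log n}{n},$$
where $C$ depends only on $(X,L,h)$, $\gamma$, the sets $K_i$ and a bound for the norms $\norm{\phi_i}_{\Cc^\gamma}$.
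\end{theorem}

The \emph{strong Bernstein-Markov condition} for $(K,\phi,\mu)$ asks for a constant $B>0$ with
\begin{equation}\label{BM}
\norm{s}_{L^\infty(K,n\phi)}\leq Bn^B\norm{s}_{L^2(\mu,n\phi)}\quad\text{for all }n>1\text{ and }s\in H^0(X,L^n).
\end{equation}
Equivalently, the Bergman function grows at most polynomially on $K$.

\begin{theorem}\label{thm2}
If, in addition, $(K_1,\phi_1,\mu_1)$ and $(K_2,\phi_2,\mu_2)$ satisfy \eqref{BM}, then for all $n>1$,
$$\big|\oL_n(\mu_1,\phi_1)-\oL_n(\mu_2,\phi_2)-V(K_1,\phi_1)+V(K_2,\phi_2)\big|\leq C\,\frac{\log n}{n},$$
where $C$ now depends on $B$ as well.
\end{theorem}

The \emph{mass-density condition} asks for constants $c,\tau>0$ such that $\mu(\B(x,r))\geq cr^\tau$ whenever $x\in K$ and $0<r<1$.

\begin{theorem}\label{thm3}
Theorem \ref{thm2} remains true when \eqref{BM} is replaced by the mass-density condition, with $C$ depending on $c,\tau$ instead of $B$.
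\end{theorem}

In \cite{Wu} the energy is written without the factor $d$, and the proof is carried out for $d=1$, where the two definitions agree. For $d>1$ the factor is forced by scaling: passing from $(L,h,\phi)$ to $(L^k,h^k,k\phi)$ turns $\oL_n$ into $k\oL_{kn}$.

\medskip

For each $n$, choose once and for all a basis $S_n=(s_1,\dots,s_{N_n})$ of $H^0(X,L^n)$. For $\bx=(x_1,\dots,x_{N_n})\in X^{N_n}$, put $\det S_n(\bx):=\det(s_j(x_k))_{j,k}$ and
$$|\det S_n(\bx)|_{n\phi}:=|\det S_n(\bx)|_h\,e^{-n\sum_j\phi(x_j)},\qquad D_n(K,\phi):=\max_{K^{N_n}}|\det S_n|_{n\phi}.$$
A point of $K^{N_n}$ realizing the maximum is a \emph{Fekete configuration}. Such configurations equidistribute by Berman-Boucksom-Witt Nystr\"om \cite{BBW}; see \cite{DMN,LO} for rates. The next estimate is stated in \cite{Wu} for $\Cc^2$ test functions.

\begin{corollary}\label{cor}
Let $(K,\phi)$ be regular. There is $C>0$ such that for every $n>1$, every Fekete configuration $\bx\in K^{N_n}$ and every Lipschitz function $\psi$ on $X$,
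$$\Big|\frac1{N_n}\sum_j\psi(x_j)-\int\psi\,\dd\nu_{K,\phi}\Big|\leq C\Lip(\psi)\sqrt{\frac{\log n}{n}}.$$
\end{corollary}

Here is the idea. Everything reduces to estimating $D_n(K,\phi)$, and we write
$$\log|\det S_n(\bx)|_h^2=\sum_{j\neq k}G(x_j,x_k)+R_n(\bx).$$
Wu expresses $R_n$ through the Riemann theta function by the bosonization formula, and estimates the normalizing constant in that formula. He then constructs a well separated configuration of nearly minimal energy and moves it away from the theta divisor. We never compute $R_n$. As a function of one point, the determinant vanishes at the other $N_n-1$ points and has at most $g$ further zeros. So in each variable, $R_n$ is a constant plus twice a sum of at most $g$ Green functions. It follows that the supremum of $R_n$ exceeds its mean with respect to $\nu_{K,\phi}^{\otimes N_n}$ by only $O(N_n)$. Averaging therefore replaces the construction of a good configuration. The number $\sup R_n$ does not involve $(K,\phi)$, so it cancels in Theorem \ref{thm1}. Neither Jacobians nor Bergman kernel estimates are needed.

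This observation, Proposition \ref{prop-R}, is the source of the simplification. The other steps adapt known arguments, and we prove them in full. The comparison of the determinant with Green functions goes back to Faltings \cite{Fal}; Wilms \cite{Wil} integrates its theta function form to bound sums of Green functions. Lahiry \cite{Lah} uses a Riemann-Roch correction of bounded degree in the related Chebyshev problem. Averaging against the equilibrium measure is the classical Fekete-Szeg\H{o} argument \cite{Ran,ST}, and the link between volumes and determinants is taken from \cite{BB}. Section \ref{sec-energy} is an inequality of Faltings-Elkies type \cite[VI, \S5]{Lang}, proved by smearing point masses as in \cite{FRL} and \cite[Section 5]{Wu}. Errors of order $n^{-1}\log n$ for partition functions also appear in Berman's work \cite{Ber}, under an upper bound on the Laplacian of the weight.

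\medskip
\noindent\textbf{Notations:} Distances and balls $\B(x,r)$ refer to $\omega$, and $\ddc=\frac i\pi\partial\overline\partial$. From now on $(K,\phi)$ is regular and $N:=N_n$. The letter $C$ and the symbol $O(\cdot)$ involve constants depending only on $(X,L,h)$, $K$, $\gamma$ and a bound for $\norm{\phi}_{\Cc^\gamma}$.

We write the proofs for $d=1$. They use only that $L^n$ is a Hermitian line bundle of curvature $n\omega$. Hence the general case follows on replacing $(n,\phi)$ by $(nd,\phi/d)$ and multiplying the estimates by $d$. For $d=1$, Riemann's inequality and the fact that a non-zero section has $n$ zeros give
\begin{equation}\label{RR}
0\leq n-N+1\leq g.
\end{equation}

\section{Green function and the equilibrium measure}\label{sec-green}

\subsection{Green function}
We recall some classical facts, see \cite[Chapter II]{Lang} and \cite{GZ,Ran}. The Green function $G$ is symmetric and continuous off the diagonal, $G-\log\dist$ is bounded, and
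$$\ddc G(x,\cdot)=\delta_x-\omega,\qquad \int G(x,\cdot)\,\omega=0.$$
The potential of a positive measure $\sigma$ is $U_\sigma:=\int G(\cdot,y)\,\dd\sigma(y)$. Let $\SH(X,\omega)$ be the set of quasi-subharmonic functions $v\not\equiv-\infty$ with $\omega+\ddc v\geq0$. For such a function, $\sigma:=\omega+\ddc v$ is a probability measure and
\begin{equation}\label{riesz}
v=U_\sigma+\int v\,\omega .
\end{equation}
By the Poincar\'e-Lelong formula, this applies to $v=n^{-1}\log|s|_h$ for $0\neq s\in H^0(X,L^n)$, and then $n\sigma$ is the divisor of $s$. Finally, if $\sigma,\nu$ are probability measures of finite energy, then $U_\sigma-U_\nu\in W^{1,2}(X)$ and
\begin{equation}\label{dirichlet}
\norm{\sigma-\nu}^2:=-\iint G\,\dd(\sigma-\nu)\,\dd(\sigma-\nu)=\frac1{2\pi}\int|\nabla(U_\sigma-U_\nu)|^2\,\omega\geq 0.
\end{equation}

\begin{lemma}\label{lem-mean}
Let $v=b+U_\sigma$, where $b$ is a constant and $\sigma$ is a positive measure of mass $m$. If $\eta$ is a probability measure with $U_\eta\geq-A$, then
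$$\sup_Xv\leq\int v\,\dd\eta+m(A+\max G).$$
\end{lemma}

\begin{proof}
We have $v\leq b+m\max G$, while $\int v\,\dd\eta=b+\int U_\eta\,\dd\sigma\geq b-mA$.
\end{proof}

\subsection{Upper envelope}
Fix finitely many charts, each defined near $\{|z|\leq3\}$, whose discs $\{|z|<1\}$ cover $X$. In each chart, write $\omega=\ddc\varphi$ with $\varphi$ smooth. Put
$$\oF:=\{v\in\SH(X,\omega):\ v\leq\phi\text{ on }K\}.$$
The regularity of $K$ enters through the following barrier estimate, a weak form of \cite[Theorem 2.7]{DMN}.

\begin{lemma}\label{lem-barrier}
For all $v\in\oF$, $x\in K$ and $y\in X$,
\begin{equation}\label{barrier}
v(y)\leq\phi(x)+C\dist(x,y)^{\gamma/2}.
\end{equation}
\end{lemma}

\begin{proof}
The measure $\eta:=\omega|_K/\omega(K)$ has a bounded potential, so $v\leq C$ on $X$ by \eqref{riesz} and Lemma \ref{lem-mean}. We may thus assume that $y\neq x$ is close to $x$. Work in a chart where $|x|<1$, with $\rho:=|x-y|^{1/2}$ below a small fixed constant. As $\partial K$ is $\Cc^2$, the point $x$ belongs to a closed disc $\{|z-a|\leq\rho\}\subset K$. Consider the subharmonic function $w:=v+\varphi-\phi(x)-\varphi(x)$ and its maximum $M(t)$ on $\{|z-a|\leq t\}$. Then $M(\rho)\leq C\rho^\gamma$ and $M(1)\leq C$. Since $M$ is convex in $\log t$ and $|y-a|\leq\rho+\rho^2$,
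$$w(y)\leq M(\rho+\rho^2)\leq C\rho^\gamma+C\,\frac{\log(1+\rho)}{\log(1/\rho)}\leq C\rho^\gamma .$$
Together with $|\varphi(x)-\varphi(y)|\leq C\rho^2$, this gives \eqref{barrier}.
\end{proof}

Let $u:=\sup_{v\in\oF}v$. Its upper semicontinuous regularization is in $\SH(X,\omega)$. It still satisfies \eqref{barrier}, whose right side is continuous in $y$, so it belongs to $\oF$. Hence $u\in\oF$. The constant $\min\phi$ also lies in $\oF$, and therefore $|u|\leq C$.

\subsection{The equilibrium measure}
The next statement is Frostman's theorem in our setting.

\begin{proposition}\label{prop-eq}
The measure $\nu:=\omega+\ddc u$ is carried by $K\cap\{u=\phi\}$, satisfies $|U_\nu|\leq C$, and is the unique minimizer of $\oI_\phi$ on $\cM(K)$. Moreover, $V:=V(K,\phi)$ satisfies $|V|\leq C$, and every probability measure $\sigma$ on $X$ of finite energy satisfies
\begin{equation}\label{square}
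\oI_u(\sigma)=V+\norm{\sigma-\nu}^2,
\end{equation}
where $\oI_u$ is defined by \eqref{defn-I} with $u$ in place of $\phi$.
\end{proposition}

\begin{proof}
Suppose that $x\notin K$ or $u(x)<\phi(x)$. On a small disc $\Delta$ centred at $x$, replace $u+\varphi$ by the Poisson integral of its boundary values. This yields $\widetilde u\in\SH(X,\omega)$ with $\widetilde u\geq u$. If $\Delta$ is small enough, then either $\Delta\cap K=\varnothing$, or $\widetilde u<\phi$ on $\Delta$ by upper semicontinuity of $u$ and the maximum principle. In both cases $\widetilde u\in\oF$. So $\widetilde u=u$ and $\nu(\Delta)=0$.

By \eqref{riesz}, $u-U_\nu$ is constant and $|U_\nu|\leq C$. Expanding the square in \eqref{dirichlet}, we find $\oI_u(\sigma)-\oI_u(\nu)=\norm{\sigma-\nu}^2$. Now $\oI_u\leq\oI_\phi$ on $\cM(K)$, with equality at $\nu$. Thus $\nu$ is the unique minimizer, $V=\oI_u(\nu)=O(1)$, and \eqref{square} holds.
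\end{proof}

\section{A substitute for the bosonization formula}

For $\bx\in X^N$ with distinct coordinates, define
$$R_n(\bx):=\log|\det S_n(\bx)|_h^2-\sum_{j\neq k}G(x_j,x_k)\in[-\infty,\infty),\qquad R_n^*:=\sup R_n .$$
Note that $R_n^*$ is independent of $(K,\phi)$.

\begin{proposition}\label{prop-R}
The number $R_n^*$ is finite, and $\displaystyle\int R_n\,\dd\nu^{\otimes N}\geq R_n^*-CN$.
\end{proposition}

\begin{proof}
Fix distinct points $\bx'=(x_2,\dots,x_N)$ and unit vectors in the fibres over them. Then $s:=\det S_n(\cdot,\bx')$ is a holomorphic section of $L^n$ vanishing at $x_2,\dots,x_N$. If $s\neq0$, its divisor is $x_2+\dots+x_N+y_1+\dots+y_m$, where $m=n-N+1\leq g$ by \eqref{RR}. By \eqref{riesz},
$$\log|s|_h=\text{const}+\sum_{k=2}^NG(\cdot,x_k)+\sum_{i=1}^mG(\cdot,y_i),\quad\text{so}\quad R_n(\cdot,\bx')=\text{const}+2\sum_{i=1}^mG(\cdot,y_i).$$
Since $U_\nu$ is bounded, $\nu$ has no atoms, and Lemma \ref{lem-mean} gives
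\begin{equation}\label{onevar}
R_n(x_1,\bx')\leq\int R_n(z,\bx')\,\dd\nu(z)+C\quad\text{for all }x_1\notin\{x_2,\dots,x_N\}.
\end{equation}
Here $C$ does not depend on $n$ or $\bx'$, because $m\leq g$. If $s=0$, both sides of \eqref{onevar} are $-\infty$.

As $R_n$ is symmetric, we can apply \eqref{onevar} to the $N$ variables in turn, and get
$$R_n(\bx)\leq\int R_n\,\dd\nu^{\otimes N}+CN.$$
Fubini's theorem applies, and the last integral is not $+\infty$, because $|\det S_n|_h$ is bounded and $\int|G(x,\cdot)|\,\dd\nu\leq C$ for all $x$. Taking the supremum over $\bx$ gives the inequality and shows $R_n^*<\infty$. Finally, $R_n^*>-\infty$ since $\det S_n\not\equiv0$.
\end{proof}

\section{Bounds for the discrete energy}\label{sec-energy}

Define the discrete energy
$$\oJ_n(\bx):=-\sum_{j\neq k}G(x_j,x_k)+2n\sum_j\phi(x_j),\quad\text{so that}\quad\log|\det S_n|^2_{n\phi}=R_n-\oJ_n .$$
Its mean is explicit. By \eqref{RR} and Proposition \ref{prop-eq},
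\begin{equation}\label{meanJ}
\int\oJ_n\,\dd\nu^{\otimes N}=-N(N-1)\iint G\,\dd\nu\,\dd\nu+2nN\int\phi\,\dd\nu=N^2V+O(N).
\end{equation}
No configuration in $K$ has a much smaller energy:

\begin{proposition}\label{prop-J}
For $\bx\in K^N$, there are probability measures $\sigma_j$ with bounded potentials, supported in $\B(x_j,Cn^{-2/\gamma})$, whose average $\sigma:=N^{-1}\sum_j\sigma_j$ satisfies
$$\oJ_n(\bx)\geq N^2V+N^2\norm{\sigma-\nu}^2-CN\log n .$$
\end{proposition}

\begin{proof}
Put $r:=n^{-2/\gamma}$, $v_j:=\max(G(x_j,\cdot),\log r)\in\SH(X,\omega)$ and $\sigma_j:=\omega+\ddc v_j$. The measure $\sigma_j$ is supported in $\{G(x_j,\cdot)\leq\log r\}\subset\B(x_j,Cr)$. By \eqref{riesz}, $U_{\sigma_j}=v_j-\varepsilon_j$, where
$$\varepsilon_j=\int\big(v_j-G(x_j,\cdot)\big)\,\omega=\int_0^r\omega\big(\{G(x_j,\cdot)<\log t\}\big)\frac{\dd t}t\leq Cr^2 .$$
For all $j,k$, the inequality $v_k\geq G(x_k,\cdot)$ gives
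$$\iint G\,\dd\sigma_j\,\dd\sigma_k=\int v_k\,\dd\sigma_j-\varepsilon_k\geq U_{\sigma_j}(x_k)-\varepsilon_k\geq v_j(x_k)-Cr^2 .$$
We have $v_j(x_k)\geq G(x_j,x_k)$ for $j\neq k$, and $v_j(x_j)=\log r$. Summing over $j,k$,
\begin{equation}\label{smear}
N^2\iint G\,\dd\sigma\,\dd\sigma\geq\sum_{j\neq k}G(x_j,x_k)-CN\log n .
\end{equation}
Next, \eqref{barrier} applied to $u$ gives $\int u\,\dd\sigma_j\leq\phi(x_j)+C/n$. Using \eqref{RR}, we deduce
\begin{equation}\label{weight}
2N^2\int u\,\dd\sigma\leq2n\sum_j\phi(x_j)+CN .
\end{equation}
Subtracting \eqref{smear} from \eqref{weight} yields $N^2\oI_u(\sigma)\leq\oJ_n(\bx)+CN\log n$. We conclude by \eqref{square}, which does not require $\sigma$ to be supported in $K$.
\end{proof}

\section{Proof of the main theorems}

Normalize $\vol$ to be the standard Lebesgue measure in the coordinates given by $S_n$, and write $D_n:=D_n(K,\phi)$. We have $D_n>0$, because a non-zero section cannot vanish identically on $K$.

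\begin{lemma}\label{lem-vol}
We have $\pi^NN^{-2N}\leq D_n^2\,\vol\oB_n^\infty(K,\phi)\leq\pi^N$.
\end{lemma}

\begin{proof}
Take a Fekete configuration $\bx$ and, in the fibre over each $x_j$, a unit vector for $|\cdot|_{n\phi}$. Evaluation at the $x_j$ is then an isomorphism $E:H^0(X,L^n)\to\C^N$ which multiplies volumes by $D_n^2$. It sends $\oB^\infty_n(K,\phi)$ into the unit polydisc. Conversely, let $\ell_j$ be the preimage of the $j$-th coordinate vector. By Cramer's rule,
$$|\ell_j(z)|_{n\phi}=D_n^{-1}\,|\det S_n(x_1,\dots,x_{j-1},z,x_{j+1},\dots,x_N)|_{n\phi}\leq1\quad\text{for }z\in K .$$
So the image of $\oB^\infty_n(K,\phi)$ contains the polydisc of radius $1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A maximum is at least a mean, and $\nu$ is carried by $K$. So Proposition \ref{prop-R} and \eqref{meanJ} give
\begin{equation}\label{lower}
\log D_n^2\geq\int(R_n-\oJ_n)\,\dd\nu^{\otimes N}\geq R_n^*-N^2V-CN .
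\end{equation}
For a Fekete configuration $\bx$ and the measure $\sigma$ attached to it by Proposition \ref{prop-J},
\begin{equation}\label{upper}
\log D_n^2=R_n(\bx)-\oJ_n(\bx)\leq R_n^*-N^2V-N^2\norm{\sigma-\nu}^2+CN\log n .
\end{equation}
Hence $\log D_n^2=R_n^*-N^2V+O(N\log n)$. By Lemma \ref{lem-vol} and \eqref{RR},
$$\oL_n(K,\phi)=V(K,\phi)-\frac{R_n^*}{nN}+O\Big(\frac{\log n}n\Big).$$
The middle term is the same for $(K_1,\phi_1)$ and $(K_2,\phi_2)$, and the theorem follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{BM}, $\oB^\infty_n(K,\phi)\subset\oB^2_n(\mu,\phi)\subset Bn^B\oB_n^\infty(K,\phi)$. Therefore
$$0\leq\oL_n(\mu,\phi)-\oL_n(K,\phi)\leq 2n^{-1}\log(Bn^B),$$
and we apply Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
It suffices to derive \eqref{BM} from the mass-density condition, which we do by a standard argument (compare \cite{BLPW}). Suppose that $\norm{s}_{L^\infty(K,n\phi)}=|s(x)|_{n\phi}=1$ with $x\in K$. In a chart where $|x|<1$, write $|s|_h=|f|e^{-n\varphi}$ with $f$ holomorphic. On the disc $\{|z-x|\leq r\}$ with $r:=n^{-2/\gamma}$, the oscillations of $n\phi$ and $n\varphi$ are at most $C$. Since $n^{-1}\log|s|_h\in\oF$, Lemma \ref{lem-barrier} gives $|f|\leq C|f(x)|$ on this disc. By Cauchy's estimate, $|f|\geq|f(x)|/2$ on $\B(x,r/C)$ after increasing $C$. Thus $|s|_{n\phi}\geq1/C$ on that ball, and
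$$\norm{s}^2_{L^2(\mu,n\phi)}\geq C^{-2}\mu\big(\B(x,r/C)\big)\geq c\,C^{-2-\tau}n^{-2\tau/\gamma}.$$
This is \eqref{BM}, with $B$ depending only on $C,c,\tau,\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Comparing \eqref{lower} with \eqref{upper}, we get $\norm{\sigma-\nu}^2\leq Cn^{-1}\log n$. Integration by parts, the Cauchy-Schwarz inequality and \eqref{dirichlet} give
$$\Big|\int\psi\,\dd(\sigma-\nu)\Big|=\frac1{2\pi}\Big|\int\nabla\psi\cdot\nabla(U_\sigma-U_\nu)\,\omega\Big|\leq C\Lip(\psi)\norm{\sigma-\nu}.$$
It remains to note that $|\psi(x_j)-\int\psi\,\dd\sigma_j|\leq C\Lip(\psi)\,n^{-2/\gamma}$ for each $j$.
\end{proof}

\end{document}
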